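\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Polynomials omitting a ray or a sector]{The Koebe problem for complex polynomials omitting a ray or a sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a complex polynomial of degree at most $N$ with $P(0)=1$ whose argument in the unit disc stays in a given interval. For every interval we find the largest value of $|P'(0)|$, as a minimum over at most three real parameters, and we prove that the extremal polynomial is unique up to rotation. Over all intervals of length $p\pi$, $p=1,\ldots,N$, the sharp bound is
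\[
|P'(0)|\le p-1+U_p\Big(\cos\frac{\pi}{N+2}\Big),
\]
where $U_p$ is the Chebyshev polynomial of the second kind. The case $p=1$ is Fej\'er's inequality. The case $p=2$ shows that the constant $\frac14\sec^2\frac{\pi}{N+2}$, found by Dmitrishin, Smorodin and Stokolos for real polynomials omitting a real ray, is valid for complex polynomials and arbitrary rays. We also find the exact constant for each direction of the ray.
\end{abstract}

\maketitle

\section{Introduction}

The design of delayed feedback controls for chaotic systems leads to a geometric question. If $F$ is a normalized polynomial of degree $N$ with $F(0)=0$, how far to the left must the curve $F(e^{it})$ meet the real axis? For real coefficients and $F(1)=1$ the answer is given by the Suffridge polynomials \cite{DK,Su}. For $F(z)=z+a_2z^2+\ldots+a_Nz^N$ with \emph{real} coefficients, Dmitrishin, Smorodin and Stokolos \cite[Theorem 1]{DSS} (see also \cite{DSS2}) proved that
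\begin{equation}\label{JN}
\sup_{a_2,\ldots,a_N}\min_t\,\{\Re F(e^{it}):\Im F(e^{it})=0\}=-r_N,
\end{equation}
where, here and below,
\[
r_N=\frac1{4\cos^2\theta},\qquad \theta=\frac{\pi}{N+2}.
\]
Their extremal polynomial is
\begin{equation}\label{FN}
F_N(z)=\frac1{U_N'(\cos\theta)}\sum_{j=1}^NU'_{N-j+1}(\cos\theta)\,U_{j-1}(\cos\theta)\,z^j,
\end{equation}
with $U_j(\cos t)=\sin(j+1)t/\sin t$. In the unit disc $\DD$ it omits the ray $(-\infty,-r_N]$.

As Solyanik \cite{So} points out, Brandt \cite{Br} had found $F_N$ earlier, proved its univalence, and solved the corresponding problem for real univalent polynomials. Another proof of univalence, for $N\ge10$, is in \cite{KK}. Solyanik \cite{So} showed that $r_N$ is the Koebe radius of the typically real polynomials of degree at most $N$. He also showed that for every $N\ge3$ some \emph{complex} univalent polynomial of degree at most $N$ omits a point closer to the origin than $r_N$.

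It is therefore not clear whether \eqref{JN} survives for complex coefficients. The proofs in \cite{DSS,So} rest on nonnegative sine polynomials. Nor can one average $F(z)$ with $\overline{F(\bar z)}$, because a slit plane is not convex.

We treat this question as a case of a wider one. Let $N\ge2$ and $|\beta|<\gamma$. Denote by $\PP_N(\gamma,\beta)$ the set of complex polynomials $P$ of degree at most $N$, without zeros in $\DD$, such that
\[
P(0)=1,\qquad |\arg P(z)-\beta|<\gamma\quad(z\in\DD).
\]
The argument is always the continuous branch that vanishes at the origin, and $\gamma$ may exceed $\pi$. Note that $F$ omits the ray $\{w+\rho e^{i\beta}w:\rho\ge0\}$ exactly when $P=1-F/w$ belongs to $\PP_N(\pi,\beta)$, and then $|P'(0)|=1/|w|$.

\begin{problem}\label{p1}
Determine
\[
M_N(\gamma,\beta)=\max\{|P'(0)|:P\in\PP_N(\gamma,\beta)\}
\]
and all polynomials for which the maximum is attained.
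\end{problem}

The class is compact by the Hurwitz theorem and the maximum principle, so the maximum exists. Clearly $0<M_N(\gamma,\beta)\le N$.

Theorem~\ref{t1} solves the problem for all $N$, $\gamma$ and $\beta$. Theorem~\ref{t2} shows that the largest value occurs at $\beta=0$ and evaluates it. The complex form of \eqref{JN} is Theorem~\ref{t3}, and Theorem~\ref{t4} gives $M_N(\pi,\beta)$ for every $\beta$.

Complex polynomials with values in a given domain, including a slit plane, were studied by C\'ordova and Ruscheweyh \cite{CR1,CR2}, who sought the union of all images rather than the largest derivative. Our variation at the points of contact is in the spirit of their work. The polynomials $\Omega$ of Lemma~\ref{l1} are the classical paraorthogonal polynomials (see \cite{Si}), and Lemma~\ref{l2} is a form of the Sturm--Hurwitz argument on sign changes.

\section{Auxiliary results}

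For a rational function $f$ put $\tilde f(z)=\overline{f(1/\bar z)}$. Let $R$ be a polynomial without zeros in $\DD$, with $R(0)=1$, and let $n\ge\deg R+2$. The \emph{phase} of $R$ is
\[
\Phi_R(t)=\frac n2\,t-\arg R(e^{it}).
\]
Writing $R=\prod_{j=1}^{n-2}(1-\alpha_jz)$ with $|\alpha_j|\le1$, we see that
\[
\Phi_R'(t)=1+\frac12\sum_{j=1}^{n-2}\frac{1-|\alpha_j|^2}{|1-\alpha_je^{it}|^2}\ge1
\]
away from the zeros of $R$. At a zero of order $\mu$ on the circle the phase jumps up by $\mu\pi$. Hence the inverse function $T_R(x)=\sup\{t:\Phi_R(t)<x\}$ is continuous and nondecreasing, and $T_R(x+\pi n)=T_R(x)+2\pi$.

Our first lemma expresses $R'(0)$ through $n$ points of the circle.

\begin{lemma}\label{l1}
Let $x\in\RR$ and $\tau_k=T_R(x+\pi k)$. Then
\begin{gather}
\Omega(z):=R(z)-e^{-2ix}z^n\tilde R(z)=\prod_{k=0}^{n-1}(1-ze^{-i\tau_k}),\label{Om}\\
R'(0)=-\sum_{k=0}^{n-1}e^{-i\tau_k},\qquad \sum_{k=0}^{n-1}\tau_k=2x+\pi(n-1).\label{sums}
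\end{gather}
All poles of $R/\Omega$ are simple. If $R(e^{i\tau_k})\ne0$, the principal part at $e^{i\tau_k}$ is $1/\big(2\Phi_R'(\tau_k)(1-ze^{-i\tau_k})\big)$.
\end{lemma}

\begin{proof}
The polynomial $z^n\tilde R$ is monic of degree $n$ and divisible by $z^2$. On the circle, $\Omega=R\cdot(1-e^{2i(\Phi_R-x)})$. If $R$ has no zeros there, the $e^{i\tau_k}$ are $n$ distinct zeros of $\Omega$, which gives \eqref{Om}. The coefficients of $z$ give the first formula in \eqref{sums}, and those of $z^n$ give the second one modulo $2\pi$. That formula is exact for $R=1$, hence for $R$ by continuity along $R(rz)$, $0\le r\le1$. If $R$ has zeros on the circle, we apply this to $R(rz)$ and let $r\to1$. The phases converge away from the jumps, so their inverses converge.

Finally, $\Omega/R=1-e^{-2ix}z^n\tilde R/R$, and $z^n\tilde R/R$ is a nonconstant finite Blaschke product. Its derivative does not vanish on the circle, so the poles of $R/\Omega$ are simple. The principal part is read off from $\Omega/R=1-e^{2i(\Phi_R-x)}$.
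\end{proof}

Two systems of points with the same sums \eqref{sums} cannot cross only twice.

\begin{lemma}\label{l2}
Let $(t_k)$ and $(\tau_k)$, $k\in\mathbb Z$, be nondecreasing, with $t_{k+n}=t_k+2\pi$ and $\tau_{k+n}=\tau_k+2\pi$. Suppose that $\sum t_k=\sum\tau_k$ and $\sum e^{-it_k}=\sum e^{-i\tau_k}$, the sums being over a period. If for some $k_1\le k_2\le k_1+n$
\[
\tau_k\le t_k\quad(k_1\le k<k_2),\qquad \tau_k\ge t_k\quad(k_2\le k<k_1+n),
\]
then $\tau_k=t_k$ for all $k$.
\end{lemma}

\begin{proof}
We have $\sum_k\int_{\tau_k}^{t_k}q(t)\,dt=0$ for every trigonometric polynomial $q$ of degree at most one. If one of the two groups of indices is empty, take $q=1$. Otherwise put $\xi=\tau_{k_1}$ and $\eta=t_{k_2-1}$. The segments of integration lie in $[\xi,\eta]$ for the first group and in $[\eta,\xi+2\pi]$ for the second. With $q(t)=\sin\frac{t-\xi}2\sin\frac{\eta-t}2$ each integral is therefore positive unless $\tau_k=t_k$.
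\end{proof}

From now on $n=N+3$, unless stated otherwise. For $|s|\le1$ let
\[
\Phi_s(t)=\frac{N+3}2\,t-\arg(1+se^{it})
\]
be the phase of $1+sz$, and let $T_s$ be its inverse. Given $y\in\RR$, put
\[
I_k=[\,T_s(y+\pi k-\gamma),\ T_s(y+\pi k+\gamma)\,].
\]
If $P\in\PP_N(\gamma,\beta)$ and $R=(1+sz)P$, then $|\Phi_R+\beta-\Phi_s|\le\gamma$. Hence
\begin{equation}\label{nodes}
\tau_k:=T_R(y-\beta+\pi k)\in I_k .
\end{equation}

We compare these points with points pushed as far as possible towards one place. Let $a\in I_0$ and $a\le b\le a+2\pi$. Put $t_0=a$, and for $1\le k\le n-1$ let $t_k$ be the point of $I_k$ nearest to $b$. We call $(s,y,a,b)$ a \emph{compressed system} if
\begin{equation}\label{cs}
\sum_{k=0}^{n-1}t_k=2(y-\beta)+\pi(n-1).
\end{equation}
The $t_k$ are its \emph{nodes}, and its \emph{value} is
\[
c=-s-\sum_{k=0}^{n-1}e^{-it_k}.
\]
The system is \emph{regular} if, whenever $t_k\ne b$, the point $e^{it_k}$ is a simple zero of $\Omega=\prod_{k=0}^{n-1}(1-ze^{-it_k})$ and is not a zero of $1+sz$. A rotation of the circle makes $y=0$ without changing $|c|$. In view of \eqref{cs}, three real parameters remain, whatever the degree.

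\begin{lemma}\label{l3}
If $c$ is the value of a compressed system, then $M_N(\gamma,\beta)\le|c|$. If the system is regular and $P\in\PP_N(\gamma,\beta)$ has $P'(0)=c$, then
\begin{equation}\label{ext}
(1+sz)P(z)=\frac{\Omega(z)}{D(z)}\Bigg(1+z\sum_{t_k\ne a,b}\frac{e^{-it_k}D(e^{it_k})}{2\Phi_s'(t_k)(1-ze^{-it_k})}\Bigg),
\end{equation}
where $D(z)=(1-ze^{-ia})(1-ze^{-ib})$.
\end{lemma}

\begin{proof}
Let $P\in\PP_N(\gamma,\beta)$ and $P'(0)=c$. We first show that the points \eqref{nodes} are the nodes. The endpoints of $I_k$ are nondecreasing in $k$, so $t_0\le t_1\le\ldots\le t_{n-1}\le t_0+2\pi$. For $1\le k\le n-1$ the node $t_k$ lies between $\tau_k$ and $b$. Thus $\tau_k\le t_k$ as long as $\tau_k\le b$, and $\tau_k\ge t_k$ afterwards. The index $0$ (or $n$) can be joined to one of these two groups. By \eqref{sums} and \eqref{cs}, Lemma~\ref{l2} applies and gives $\tau_k=t_k$.

Suppose that $|c|<M_N(\gamma,\beta)$. Then we may take $P(z)=P_0(\eta z)$ with $P_0$ extremal and $|\eta|<1$, so that $P\ne0$ and $|\arg P-\beta|<\gamma$ on the closed disc. A node $t_k\neq b$ with $k\ge1$ is an endpoint of $I_k$. Unless $1+se^{it_k}=0$, the equality $\tau_k=t_k$ then gives $|\arg P(e^{it_k})-\beta|=\gamma$, which is false. So each of the $n-1\ge4$ zeros $e^{it_1},\ldots,e^{it_{n-1}}$ of $\Omega$ is either $e^{ib}$ or the zero of $1+sz$. Since $R/\Omega$ has only simple poles, these two points account for at most three zeros. This contradiction proves the inequality.

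Now let the system be regular, and let $a<t_k<b$. Then $\Phi_s(t_k)=y+\pi k+\gamma$, so $\Phi_R(t_k-0)\ge y-\beta+\pi k$. If $P(e^{it_k})$ were zero, the jump of $\Phi_R$ would give $\tau_{k+1}=\tau_k$, contrary to regularity. Hence $\arg P(e^{it})$ is smooth at $t_k$ and takes there its largest allowed value $\beta+\gamma$. It follows that $\Phi_R'(t_k)=\Phi_s'(t_k)$. The nodes $t_k>b$ are treated in the same way. By Lemma~\ref{l1}, the function $DR/(z\Omega)$ has poles only at these nodes and at $0$, and its principal parts are known. It vanishes at infinity, so it is the sum of these parts. This is \eqref{ext}.
\end{proof}

The symmetric systems deserve a notation. Let $\beta=0$, $-1<s\le1$, $y=a=0$ and $b=\pi$. Then $I_{n-k}=2\pi-I_k$, so \eqref{cs} holds. The nodes in $(0,\pi)$ are the solutions $t_1<\ldots<t_m$ in that interval of the equations
\begin{equation}\label{tk}
\frac{N+3}2\,t_k-\arg(1+se^{it_k})=\gamma+\pi k,\qquad k=1,2,\ldots
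\end{equation}
The system is regular, and its value is
\begin{equation}\label{B}
B(s)=N+1-s-2\sum_{k=1}^m(1+\cos t_k).
\end{equation}
For real polynomials a one-sided condition is enough to give this bound.

\begin{lemma}\label{l4}
Let $P$ be a real polynomial of degree at most $N$ without zeros in $\DD$, with $P(0)=1$. If $\arg P(e^{it})\le\gamma$ for $0<t<\pi$, then $P'(0)\le B(s)$ for all $s\in(-1,1]$.
\end{lemma}

\begin{proof}
Let $R=(1+sz)P$ and $\tau_k=T_R(\pi k)$. By symmetry $\tau_0=0$ and $\tau_{n-k}=2\pi-\tau_k$. Since $\Phi_R\ge\Phi_s-\gamma$ on $(0,\pi)$, we have $0\le\tau_k\le t_k$ for $1\le k\le m$. By \eqref{sums},
\[
P'(0)+s=n-\sum_{k=0}^{n-1}(1+\cos\tau_k)\le n-2-2\sum_{k=1}^m(1+\cos t_k).\qedhere
\]
\end{proof}

\section{The main result}

We now show that the bound of Lemma~\ref{l3} is attained. Fix an extremal polynomial $P$ for Problem~\ref{p1}, rotated so that $P'(0)=M=M_N(\gamma,\beta)$. Write
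\[
P(z)=Q(z)\prod_j(1-\bar\zeta_jz)^{\mu_j},\qquad \mu=\sum_j\mu_j,\qquad d=N-\mu,
\]
where the $\zeta_j$ are the distinct zeros of $P$ on the circle, and let $u(t)=\arg P(e^{it})$. Away from the $\zeta_j$ we have $u'=\mu/2+\Re(zQ'/Q)$. So $|Q|^2u'$ is a trigonometric polynomial of degree at most $d$. It is not identically zero, since $u'$ has mean $\mu/2$ and $P$ is not constant. Thus
\begin{equation}\label{count}
u'\text{ has at most $2d$ zeros in a period.}
\end{equation}

Call $e^{it}$ an \emph{upper} or a \emph{lower contact point} if $P(e^{it})\ne0$ and $u(t)=\beta+\gamma$ or $u(t)=\beta-\gamma$, respectively. At such a point $u'=0$, so there are finitely many of them. By Hopf's boundary lemma for the harmonic function $\arg P$,
\begin{equation}\label{hopf}
-izP'/P\ \text{ is positive at upper and negative at lower contact points.}
\end{equation}

\begin{lemma}\label{l5}
There are contact points $z_1,\ldots,z_K$ and numbers $\nu_k$, positive at the upper and negative at the lower ones, such that
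\[
H(z)=\frac1z-i\sum_{k=1}^K\frac{\nu_k}{1-\bar z_kz}
\]
satisfies $H(\zeta_j)\le0$ for all $j$, and
\begin{equation}\label{HQL}
H=\frac{QL}{z\omega},\qquad \omega(z)=\prod_{k=1}^K(1-\bar z_kz),
\end{equation}
where $L$ is a polynomial with $L(0)=1$ and $\deg L\le K-d$. If $\beta=0$ and $P$ is real, then $H$ can be chosen real on the real axis.
\end{lemma}

\begin{proof}
Let $V$ be the complex vector space of the functions
\[
g(z)=\frac{q(z)}{Q(z)}+\sum_j\sigma_j\frac{z}{\zeta_j-z},\qquad \deg q\le d,\quad q(0)=0,\quad\sigma_j\in\CC .
\]
Call $g$ \emph{admissible} if all $\Re\sigma_j>0$, and $\Im g$ is negative at the upper and positive at the lower contact points. We claim that then
\[
P_\varepsilon=(Q+\varepsilon q)\prod_j\big(1-e^{-\varepsilon\sigma_j/\mu_j}\bar\zeta_jz\big)^{\mu_j}
\]
belongs to $\PP_N(\gamma,\beta)$ for small $\varepsilon>0$. This polynomial has no zeros in the closed disc, so it suffices to check that $|\arg P_\varepsilon-\beta|\le\gamma$ on the circle. Outside any fixed neighbourhood of the $\zeta_j$ this follows by compactness from $\arg P_\varepsilon=u+\varepsilon\Im g+O(\varepsilon^2)$.

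Near $\zeta_j=e^{i\xi}$, let $v(t)$ be the argument of $P/(1-\bar\zeta_jz)^{\mu_j}$ at $e^{it}$. It is smooth at $\xi$, and $|v(\xi)-\beta|\le\gamma-\pi/2$ because $u(\xi\mp0)=v(\xi)\pm\mu_j\pi/2$. Write $e^{-\varepsilon\sigma_j/\mu_j}\bar\zeta_jz=\rho e^{ix}$. Uniformly for small $x\ne0$,
\begin{align*}
\arg P_\varepsilon(z)&=v(\xi+x)+\mu_j\arg(1-\rho e^{ix})+O(\varepsilon)\\
&=u(\xi+x)+\mu_j\arctan\Big(\frac{1-\rho}{1+\rho}\cot\frac x2\Big)+O(\varepsilon).
\end{align*}
Let $0<x<\delta$ with $\delta$ small. The first line is less than $\beta+\gamma$, since $\arg(1-\rho e^{ix})<0$. As $1-\rho\sim\varepsilon\Re\sigma_j/\mu_j$, we can fix $\delta$ so small that the arctangent exceeds the error term for all small $\varepsilon$. Then the second line is at least $\beta-\gamma$. The case $-\delta<x<0$ is symmetric, and the claim follows.

Since $P_\varepsilon'(0)=M+\varepsilon g'(0)+O(\varepsilon^2)$, every admissible $g$ has $\Re g'(0)\le0$. By \eqref{hopf}, the function $-zP'/P$ is admissible. Adding small multiples of it, we see that $\Re g'(0)\le0$ also when the defining inequalities are not strict. By the Farkas lemma,
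\[
\Re g'(0)=\sum_k\nu_k\Im g(z_k)-\sum_j\lambda_j\Re\sigma_j\qquad(g\in V),
\]
where $\lambda_j\ge0$ and the $\nu_k$ have the stated signs. We keep only the contact points with $\nu_k\ne0$. If $\beta=0$ and $P$ is real, the multipliers $-\nu_k$ at $\bar z_k$ and $\lambda_j$ at $\bar\zeta_j$ satisfy the same identity. Averaging the two sets of multipliers then makes $H$ real.

Applying the identity to $g$ and to $ig$ gives
\[
\Lambda(g):=g'(0)+i\sum_k\nu_kg(z_k)=-\sum_j\lambda_j\sigma_j\qquad(g\in V).
\]
For $g_w(z)=z/(w-z)$ we have $\Lambda(g_w)=H(w)$. Hence $H(\zeta_j)=-\lambda_j$. If $w$ is a zero of $Q$ of order $r$, then $g_w$ and its first $r-1$ derivatives in $w$ have the form $q/Q$. So $H$ vanishes at $w$ to order at least $r$. The powers $z^r$ with $1\le r\le d-\deg Q$ also have this form, and $H(w)=\sum_{r\ge1}\Lambda(z^r)w^{-r}$ for $|w|>1$. So $H(w)=O(w^{\deg Q-d-1})$ at infinity. This proves \eqref{HQL}.
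\end{proof}

The next lemma locates the contact points and the zeros.

\begin{lemma}\label{l6}
There is $a\in(-\pi/2,\pi/2)$ such that, with $b=\pi-a$:
\begin{enumerate}
\item[(i)] $P$ has no zeros on the circle except possibly $e^{ib}$;
\item[(ii)] the upper points $z_k$ lie on the arc $a<t<b$, the lower ones lie on the arc $b<t<a+2\pi$, and $K\in\{d,d+1\}$;
\item[(iii)] some regular compressed system $(s,y,a,b)$ has the value $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $h=zHP'/P$. We have $h(0)=M$ and $h(\infty)=0$. By \eqref{HQL}, its poles are simple and lie among the $z_k$ and $\zeta_j$. By \eqref{hopf} and $H(\zeta_j)\le0$, the principal part at each pole $\zeta$ is a positive multiple of $1/(1-\bar\zeta z)$. Therefore
\begin{equation}\label{h}
\Re h>M/2\ \text{ in }\DD,\qquad \Re h=M/2\ \text{ on the circle, off the poles}.
\end{equation}
In particular, $H$ has no zeros in the closed disc except possibly at the $\zeta_j$.

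On the circle $\Im H(e^{it})=\ell-\sin t$, where $\ell=-\frac12\sum\nu_k$. Equivalently,
\begin{equation}\label{D}
z(H-\tilde H)=D:=1+2i\ell z-z^2 .
\end{equation}
The function $\tilde H/H$ is analytic in $\DD$, vanishes at $0$ and is unimodular on the circle. It is thus a nonconstant finite Blaschke product, with boundary values $e^{2i\phi(t)}$ where $\phi'>0$. By \eqref{D}, $D$ has no zeros in $\DD$, so $|\ell|\le1$. Also
\begin{equation}\label{cot}
H(e^{it})=(\sin t-\ell)(\cot\phi(t)-i).
\end{equation}
Comparing the principal parts at $z_k=e^{it}$, we get $\nu_k=(\sin t-\ell)/\phi'(t)$. So $\sin t>\ell$ at the upper points $z_k$, and $\sin t<\ell$ at the lower ones.

Let $\zeta_j=e^{i\xi}$. Since $H(\zeta_j)$ is real, $\sin\xi=\ell$. If $H(\zeta_j)<0$, then $\cot\phi$ has a pole at $\xi$, and \eqref{cot} gives $H(\zeta_j)=\cos\xi/\phi'(\xi)$. If $H(\zeta_j)=0$, then $zP'/P\sim-i\mu_j/(t-\xi)$ gives
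\[
\frac M2=\Re h(\zeta_j)=\mu_j\frac{d}{dt}\Im H(e^{it})\Big|_{t=\xi}=-\mu_j\cos\xi .
\]
In both cases $\cos\xi<0$. If $|\ell|=1$, then by \eqref{cot} $H$ vanishes at $i\ell$. This point would be one of the $\zeta_j$, which we have just excluded. Hence $\ell=\sin a$ with $|a|<\pi/2$. This proves (i) and the first part of (ii).

By Rolle's theorem, $u'$ vanishes between any two neighbouring points $z_k$ of the same kind. Together with the $z_k$ this gives at least $2K-2$ zeros, so $K\le d+1$ by \eqref{count}. Lemma~\ref{l5} gives $K\ge d$.

If $K=d+1$, define $s$ by $L=1+sz$. If $K=d$, then $L=1$, and we put $s=-e^{-ib}$. In both cases $1+sz$ has no zeros in the closed disc except possibly $e^{ib}$, and
\[
H=\frac R{zW},\qquad R=(1+sz)P,\qquad W=\omega(z)(1-ze^{-ib})^{N+1-K}.
\]
The polynomial $W$ has degree $N+1$ and all its zeros are on the circle. So $z^{N+1}\tilde W=e^{2ix}W$ for some real $x$, and \eqref{D} becomes
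\begin{equation}\label{DW}
R-e^{-2ix}z^n\tilde R=DW,\qquad D=(1-ze^{-ia})(1-ze^{-ib}).
\end{equation}
By Lemma~\ref{l1} we may change $x$ by a multiple of $\pi$ so that $T_R(x)=a$. Put $y=x+\beta$, and consider the points \eqref{nodes} with $1\le k\le n-1$. If $\tau_k<b$, then $e^{i\tau_k}$ is an upper contact point. So $\Phi_s(\tau_k)=y+\pi k+\gamma$, and $\tau_k$ is the right endpoint of $I_k$. Similarly, if $\tau_k>b$, it is the left endpoint. Thus $\tau_k$ is always the point of $I_k$ nearest to $b$. By \eqref{sums}, $(s,y,a,b)$ is a compressed system with the value $P'(0)=M$. It is regular by \eqref{DW}.
\end{proof}

\begin{theorem}\label{t1}
For all $N\ge2$ and $|\beta|<\gamma$,
\[
M_N(\gamma,\beta)=\min\bigg|s+\sum_{k=0}^{N+2}e^{-it_k}\bigg|,
\]
where the minimum is over all compressed systems. It is attained at a regular one. The extremal polynomial is given by \eqref{ext} and is unique up to the rotations $P(e^{i\alpha}z)$.
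\end{theorem}

\begin{proof}
The formula follows from Lemmas~\ref{l3} and~\ref{l6}. Every extremal polynomial has a rotation whose derivative at $0$ is $M$. That rotation satisfies \eqref{ext} for the system of Lemma~\ref{l6}.
\end{proof}

If $\gamma\ge N\pi/2$, then $(1+z)^N$ shows that $M_N(\gamma,0)$ has the largest possible value $N$. In the remaining range we have the following result.

\begin{theorem}\label{t2}
Let $\gamma=p\pi/2$, where $0<p\le N$, and let $B(s)$ be given by \eqref{tk} and \eqref{B}.

{\rm(a)} We have $M_N(\gamma,0)=\min_{-1<s\le1}B(s)$. If $s$ is a point of minimum and $\omega_k(z)=1-2z\cos t_k+z^2$, then the extremal polynomial with $P'(0)>0$ is
\[
P(z)=\frac{(1+z)^{N+1-2m}}{1+sz}\Bigg(1-\sum_{k=1}^m\frac{2z^2\sin^2t_k}{\Phi_s'(t_k)\,\omega_k(z)}\Bigg)\prod_{k=1}^m\omega_k(z).
\]

{\rm(b)} If $\beta\ne0$, then $M_N(\gamma,\beta)<M_N(\gamma,0)$.

{\rm(c)} Suppose that $\mu\le p\le\mu+1$ for an integer $\mu\ge0$ of the same parity as $N$. Then $s=1$ is a point of minimum, with $t_k=(2k+p)\theta$ and $m=(N-\mu)/2$, and
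\begin{equation}\label{closed}
M_N(\gamma,0)=\mu+\frac{\sin(p+1)\theta-\sin(\mu+1-p)\theta}{\sin\theta}.
\end{equation}
In particular, for every $N$ and $p=1,\ldots,N$,
\begin{equation}\label{Up}
M_N\Big(\frac{p\pi}2,0\Big)=p-1+U_p\Big(\cos\frac\pi{N+2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
(a) By uniqueness, the extremal polynomial with $P'(0)>0$ is real. Lemma~\ref{l4} gives $M_N(\gamma,0)\le B(s)$ for all $s$. Choose $H$ real in Lemma~\ref{l5}. Then the proof of Lemma~\ref{l6} gives $\ell=0$, $a=0$, $b=\pi$, $-1<s\le1$ and $y=\Phi_R(0)=0$. So its system is symmetric, and equality holds for this $s$. The formula for $P$ is \eqref{ext} with conjugate terms combined.

(b) Let $M_0=M_N(\gamma,0)=B(s)$, and let $I_k$ and $t_k$ belong to this symmetric system. Let $P$ be extremal in $\PP_N(\gamma,\beta)$, with $P'(0)>0$. By Lemma~\ref{l6}, $P(1)\neq0$. Put
\[
\alpha=T_s(\arg P(1)-\beta),\qquad R(z)=(1+sz)P(e^{-i\alpha}z).
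\]
Since $\Phi_s(\pi-0)\ge(N+2)\pi/2>\gamma$, we have $|\alpha|<\pi$ and $\Phi_R(\alpha)=-\beta$. So the points $\tau_k=T_R(\pi k-\beta)\in I_k$ satisfy $\alpha=\tau_0\le\ldots\le\tau_{n-1}\le\alpha+2\pi$. By \eqref{sums},
\begin{equation}\label{G}
P'(0)=-s\cos\alpha-1+\sum_{k=1}^{n-1}\cos(\tau_k-\alpha-\pi)\le G(\alpha),
\end{equation}
where
\[
G(x)=-s\cos x-1+\sum_{k=1}^{n-1}\cos\operatorname{dist}(x+\pi,I_k).
\]
The function $G$ is even, $G'$ is Lipschitz, and $G(0)=M_0$. For almost all $x$,
\[
G''(x)+G(x)=-1+\#\{1\le k\le n-1:|\Phi_s(x+\pi)-\pi k|<\gamma\}\le j,
\]
where $j=\lceil p\rceil-1$. Consequently,
\begin{align*}
G(\alpha)&=M_0\cos\alpha+\int_0^{|\alpha|}\sin(|\alpha|-x)\,(G''+G)(x)\,dx\\
&\le M_0-(M_0-j)(1-\cos\alpha).
\end{align*}
Here $M_0>j$, because $(1+z)^j(1+\varepsilon z)\in\PP_N(\gamma,0)$ for small $\varepsilon>0$. Hence $P'(0)\le M_0$. Equality requires $\alpha=0$ and equality in \eqref{G}, that is, $\tau_k=t_k$ for all $k$. Since $\sum\tau_k=\sum t_k-2\beta$, this forces $\beta=0$.

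(c) We have $\Phi_1(t)=(N+2)t/2$ for $|t|<\pi$. This gives the stated $t_k$ and $m$. The number $B=B(1)=\mu-2\sum\cos t_k$ equals the right side of \eqref{closed}. It is positive by (a), and $B<\mu+p+1\le2\mu+2$. By (a) and Lemma~\ref{l4}, it suffices to construct a polynomial $P$ that satisfies the hypotheses of that lemma and has $P'(0)=B$. Put
\[
E(z)=\frac1{N+2}\Bigg(\frac{1+B/2}{1-z}+\frac{\mu+1-B/2}{1+z}+\sum_{k=1}^m\sum_{\pm}\frac1{1-ze^{\pm it_k}}\Bigg).
\]
The weights are positive and their sum is $1$. So $\Re E>1/2$ in $\DD$ and $E+\tilde E=1$. The value of $B$ gives $E'(0)=0$, whence $E(z)=O(z^{-2})$ at infinity. Therefore
\[
P(z)=(1-z)(1+z)^{\mu+1}E(z)\prod_{k=1}^m\omega_k(z)=(1+z)^\mu Q(z),
\]
where $Q$ is a real polynomial of degree at most $2m$ without zeros in the closed disc. Moreover $P(0)=1$ and $P'(0)=B$.

Let $R=(1+z)P$ and $\Omega=R/E$. Then $z^n\tilde\Omega=-\Omega$, so $R-z^n\tilde R=\Omega$. Lemma~\ref{l1} gives $\Phi_R(t_k)=\pi k$ and $2\Phi_R'(t_k)=N+2$. For $u(t)=\mu t/2+\arg Q(e^{it})$ this means that
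\[
u(t_k)=\gamma,\qquad u'(t_k)=0\qquad(k=1,\ldots,m).
\]
Also $u(0)=0$ and $u(\pi)=\mu\pi/2\le\gamma$. Suppose that $u>\gamma$ at a point of $(0,\pi)$. Counting multiplicities, $u-\gamma$ then has an additional zero on each side of that point, hence at least $2m+2$ zeros in $(0,\pi]$, with $\pi$ counted at most once. So $u'$ has at least $2m+1$ zeros in $(0,\pi)$. This is impossible, as $|Q|^2u'$ is a nonzero cosine polynomial of degree at most $2m$. Thus $u\le\gamma$ on $(0,\pi)$, and \eqref{closed} is proved.

For an integer $p$, one of $\mu=p$ and $\mu=p-1$ has the parity of $N$. Either choice turns \eqref{closed} into \eqref{Up}.
\end{proof}

\section{Omitted rays and coverings}

Let $F(z)=z+a_2z^2+\ldots+a_Nz^N$ have complex coefficients, and suppose that $F(\DD)$ lies in a sector of opening $2\gamma\le2\pi$ with vertex $w$. Theorem~\ref{t2}, applied to $1-F/w$, gives the sharp bound $|w|\ge1/M_N(\gamma,0)$. For $\gamma=\pi$ it answers the question of the Introduction.

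\begin{theorem}\label{t3}
Let $F(z)=z+a_2z^2+\ldots+a_Nz^N$, $a_j\in\CC$. If $F$ omits in $\DD$ a ray of any direction with endpoint $w$, then
\[
|w|\ge\frac14\sec^2\frac{\pi}{N+2}.
\]
Equality holds if and only if, for some real $\alpha$, $F(z)=e^{-i\alpha}F_N(e^{i\alpha}z)$ and the ray is $e^{-i\alpha}(-\infty,-r_N]$. Formula \eqref{JN} remains true when the supremum is taken over complex coefficients.
\end{theorem}

\begin{proof}
By \eqref{Up}, $M_N(\pi,0)=1+U_2(\cos\theta)=1/r_N$. The inequality follows from Theorem~\ref{t2}(b), and equality requires $\beta=0$. The polynomial $1+F_N/r_N$ is extremal in $\PP_N(\pi,0)$, so Theorem~\ref{t1} gives all cases of equality.

Let $w$ be the minimum in \eqref{JN} for a complex $F$. The ray $(-\infty,w)$ does not meet the curve $F(e^{it})$, so it is omitted by the argument principle. Since $F(\DD)$ is open, $w$ is omitted too. Hence $w\le-r_N$. Real polynomials already give the supremum $-r_N$.
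\end{proof}

\begin{corollary}
If $F(z)=z+a_2z^2+\ldots+a_Nz^N$ is a complex close-to-convex polynomial, in particular a starlike one, then $F(\DD)$ contains the disc $|w|<r_N$.
\end{corollary}

Indeed, by Lewandowski's theorem \cite{Le} the complement of $F(\DD)$ is a union of rays. Thus the covering asserted in \cite[Conjecture 3]{DSS}, which fails for general univalent polynomials \cite{So}, holds in this class.

If the omitted ray makes the angle $\beta$ with the vector $w$, the sharp bound is $|w|\ge1/M_N(\pi,\beta)$. This is an even function of $\beta$, and it can be computed.

\begin{theorem}\label{t4}
Put $A=1+2\cos2\theta$ and $\beta_0=\pi-\arg(1+2e^{2i\theta})$. Then
\[
M_N(\pi,\beta)=\begin{cases}A\cos\psi+\cos a,&0\le\beta\le\beta_0,\\ 2\cos\theta\sin\beta,&\beta_0<\beta<\pi,\end{cases}
\]
where $(\psi,a)$ is the unique solution of
\begin{equation}\label{sys}
3\psi+a=2\beta,\qquad 3\sin a=A\sin\psi,\qquad |a|<\pi/2 .
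\end{equation}
\end{theorem}

\begin{proof}
We use the notation of Lemmas~\ref{l5} and~\ref{l6}. The jump of $u$ at $b$ has size $\mu\pi$, so $\mu\le2$. The nonzero trigonometric polynomial $\Im(e^{-i\beta}P)=|P|\sin(u-\beta)$ has degree at most $N$. It has multiple zeros at the $z_k$ and vanishes at $b$ to order at least $\mu$. If $\mu=2$, then $u(b-0)=\beta+\pi$, and this order is at least $3$. So $K=d+1$ would give more than $2N$ zeros. Hence $K=d$.

Cancel the factor $1+sz$ in \eqref{DW} and apply Lemma~\ref{l1} to $P$ with $n=N+2$. For some real $x$ the points $\tau_k=T_P(x+\pi k)$, $0\le k\le N+1$, are, in order: $a$, then $m$ upper contact points, then $\mu+1$ copies of $b$, then $N-\mu-m$ lower contact points. Put
\[
\psi=\frac{2(x+\beta)}{N+2},\qquad x_j=\psi+2j\theta .
\]
Since $|u-\beta|\le\pi$, we have $x_{k-1}\le\tau_k\le x_{k+1}$. Equality holds on the right at the upper points and on the left at the lower ones. So the upper points are $x_2,\ldots,x_{m+1}$, the lower points are $x_{m+\mu+1},\ldots,x_N$, and $x_{m+\mu}\le b\le x_{m+2}$. Formulas \eqref{sums} can be written as
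\begin{equation}\label{diff}
M=\sum_{k=0}^{N+1}(e^{-ix_k}-e^{-i\tau_k}),\qquad 2\beta=\sum_{k=0}^{N+1}(x_k-\tau_k).
\end{equation}

\emph{Case 1: $\mu=1$ or $\mu=2$.} Up to order, the $\tau_k$ are $a,b,b,x_2,\ldots,x_N$, and $b\ge x_1$. By \eqref{diff}, $M=Ae^{-i\psi}-e^{-ia}+2e^{ia}$ and $2\beta=3\psi+a$. Thus \eqref{sys} holds, $M=A\cos\psi+\cos a$, and $\psi+a\le\pi-2\theta$.

\emph{Case 2: $\mu=0$.} The point $x_{m+1}$ cannot be both upper and lower, so $m=0$ or $m=N$. If $m=0$, the $\tau_k$ are $a,b,x_1,\ldots,x_N$, and $b<x_1$. Then $\psi+a>\pi-2\theta$, and \eqref{diff} gives $M=2\cos\theta\sin\beta$ and
\begin{equation}\label{sys2}
\psi=\beta+\theta-\pi/2,\qquad \sin a=-\cos\theta\cos\beta .
\end{equation}
If $m=N$, the same computation gives $M=-2\cos\theta\sin\beta$, which is impossible for $\beta\ge0$.

It remains to decide which case occurs. In each of \eqref{sys} and \eqref{sys2}, $a$ is a function of $\psi$ with $|da/d\psi|<1$. So each system has one solution with $|a|<\pi/2$ for a given $\beta$, and $\psi+a$ increases strictly with $\beta$. Let $\delta=\pi-\beta_0\in(\theta,2\theta)$, and put
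\[
\psi_0=\frac\pi2+\theta-\delta,\qquad a_0=\frac\pi2-3\theta+\delta .
\]
Multiplied by $|1+2e^{2i\theta}|$, the numbers $\sin a_0$, $\sin\psi_0$ and $\cos\delta$ become $A\cos\theta$, $3\cos\theta$ and $A$. Hence $(\psi_0,a_0)$ solves both systems for $\beta=\beta_0$. Since $\psi_0+a_0=\pi-2\theta$, Case 1 implies $\beta\le\beta_0$, and Case 2 implies $\beta>\beta_0$.
\end{proof}

\section{Connection with Fej\'er's inequality}

The class $\PP_N(\pi/2,0)$ consists of the polynomials with $P(0)=1$ and positive real part in $\DD$. So for $p=1$ formula \eqref{Up} is Fej\'er's bound $2\cos\frac{\pi}{N+2}$ for the first coefficient of a nonnegative trigonometric polynomial \cite{Fe}. Fej\'er's inequality and \eqref{JN} are thus the first two members of a sequence that ends, at $p=N$, with the elementary bound $|P'(0)|\le N$.

For analytic functions with $f(0)=1$ and $|\arg f|<p\pi/2$, the Schwarz lemma gives $|f'(0)|\le2p$. We can now say how much is lost by restricting the degree.

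\begin{corollary}
Let $p>0$ have fractional part $\kappa$. As $N\to\infty$,
\[
M_N\Big(\frac{p\pi}2,0\Big)=2p-\frac{\pi^2}{6N^2}\big(p(p+1)(p+2)+\kappa(1-\kappa)(2-\kappa)\big)+O(N^{-3}).
\]
\end{corollary}

\begin{proof}
If $N$ has the parity of $\mu=\lfloor p\rfloor$, use \eqref{closed} and the expansion $\sin x\theta/\sin\theta=x-x(x^2-1)\theta^2/6+O(\theta^4)$. For the other parity use $M_{N-1}\le M_N\le M_{N+1}$.
\end{proof}

\section{Final remarks and a conjecture}

Outside the cases of Theorems~\ref{t2}(c) and~\ref{t4}, our answer is a minimum over one or three parameters, and we have no closed form for it. We also do not determine the Koebe radius of complex univalent polynomials, which already for $N=4$ is not expressible by radicals \cite{So}. Theorem~\ref{t3} does show that a point omitted inside the disc $|w|<r_N$ can never be joined to infinity by an omitted ray.

By \eqref{h}, every extremal polynomial is locally univalent in $\DD$. For $\gamma=\pi$ and $\beta=0$ it is univalent by Brandt's theorem. This suggests the following statement.

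\begin{conjecture}
If $P$ is extremal for Problem~\ref{p1}, then $\log P$ is univalent in $\DD$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{Br} M. Brandt, {\it Variationsmethoden f\"ur in der Einheitskreisscheibe schlichte Polynome}, Thesis, Humboldt-Universit\"at, Berlin, 1987.

\bibitem{CR1} A. C\'ordova and St. Ruscheweyh, {\it On maximal ranges of polynomial spaces in the unit disk}, Constr. Approx. 5 (1989), pp. 309--327.

\bibitem{CR2} A. C\'ordova and St. Ruscheweyh, {\it On the maximal range problem for slit domains}, Lecture Notes in Math. 1435, Springer, Berlin, 1990, pp. 33--44.

\bibitem{DK} D. Dmitrishin and A. Khamitova, {\it Methods of harmonic analysis in nonlinear dynamics}, C. R. Math. Acad. Sci. Paris 351 (2013), pp. 367--370.

\bibitem{DSS} D. Dmitrishin, A. Smorodin and A. Stokolos, {\it Estimating the Koebe radius for polynomials}, arXiv:1805.06927.

\bibitem{DSS2} D. Dmitrishin, A. Smorodin and A. Stokolos, {\it An extremal problem for polynomials}, Appl. Comput. Harmon. Anal. 56 (2022), pp. 283--305.

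\bibitem{Fe} L. Fej\'er, {\it \"Uber trigonometrische Polynome}, J. Reine Angew. Math. 146 (1916), pp. 53--82.

\bibitem{KK} I. R. Kayumov and D. M. Khammatova, {\it On a conjecture about univalent polynomials}, arXiv:2002.12304.

\bibitem{Le} Z. Lewandowski, {\it Sur l'identit\'e de certaines classes de fonctions univalentes, I, II}, Ann. Univ. Mariae Curie-Sk\l odowska Sect. A 12 (1958), pp. 131--146; 14 (1960), pp. 19--46.

\bibitem{Si} B. Simon, {\it Rank one perturbations and the zeros of paraorthogonal polynomials on the unit circle}, J. Math. Anal. Appl. 329 (2007), pp. 376--382.

\bibitem{So} A. Solyanik, {\it Koebe radius for typically real and complex univalent polynomials}, arXiv:2612.10241.

\bibitem{Su} T. J. Suffridge, {\it On univalent polynomials}, J. London Math. Soc. 44 (1969), pp. 496--504.

\end{thebibliography}
\end{document}
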